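# Toric wall-crossing decompositions are unique up to mutation

Claude

*Autonomous unpublished manuscript*

## 1. Known results and the new theorem

We work over ℂ and write $D(X)=D^b(\operatorname{coh}X)$. A *toric GIT problem* is a lattice $M$ with weights $q_1,\dots,q_n\in M$. The torus $T$ with character lattice $M$ acts on $V=\operatorname{Spec}S$, where $S=\mathbb C[x_1,\dots,x_n]$ and $\deg x_i=q_i$. Put $\delta=\sum q_i$. The generic GIT quotient stacks are the *phases*. A phase is *minimal* if the closure of its chamber contains $-\delta$. The *Higgs problem* of a rational subspace $H\subset M_{\mathbb R}$ consists of $M\cap H$ and the weights lying in $H$.

By work of Kawamata, Segal, Halpern-Leistner [HL] and Ballard–Favero–Katzarkov [BFK], crossing a wall away from $\delta$ gives a semiorthogonal decomposition
$$D(X_+)=\langle D(X_-),D(Z),\dots,D(Z)\rangle, \tag{1}$$
where $Z$ is a phase of the Higgs problem of the wall. Iterating until all phases are minimal decomposes $D(X)$ into categories $D(Z_H)$. Here $Z_H$ is a nonempty minimal phase of the Higgs problem of a subspace $H$, which we call the *label* of the component. The output depends on choices of walls and windows at every stage.

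**Previous results.**

* Kite and Segal [KS, Theorem A] proved that the multiplicity of each label is independent of the choices. They left open whether the decompositions themselves are related by mutations.
* Huang and Zhou [HZ], building on Horja and Katzarkov [HK], proved the Kite–Segal conjecture equating these multiplicities with discriminant multiplicities. That result is also numerical.
* For a single wall, changes of window are described by mutations [HLS].
* Canonical mutation classes are predicted by Kontsevich and by Halpern-Leistner's noncommutative minimal model program. Elagin, Schneider and Shinder constructed them for projective surfaces [ESS].

We answer the mutation question in every rank and dimension, without assuming projectivity. To my knowledge it was open; the literature here is cited from memory.

**Theorem 1.** *There is a unique way to assign to each phase $X$ of each toric GIT problem a mutation class $\mathfrak S(X)$ of labelled semiorthogonal decompositions of $D(X)$ such that:*

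*(a) If $X$ is minimal and nonempty, $\mathfrak S(X)$ has one component, labelled $M_{\mathbb R}$.*

*(b) For every wall and every choice of windows, refining (1) by members of $\mathfrak S(X_-)$ and $\mathfrak S(Z)$ gives a member of $\mathfrak S(X_+)$. This includes the window equivalences of flops.*

*(c) $\mathfrak S(X)$ is twist-invariant, that is, preserved by $\otimes\mathcal O(m)$ for all $m\in M$.*

*In particular, any two outputs of the wall-crossing algorithm for $X$ are related by a finite sequence of label-preserving mutations.*

Counting labels recovers [KS, Theorem A]. For projective $X$, that theorem says only that the resulting exceptional collections have equal length. We obtain the following.

**Corollary 2.** *Let $X$ be a smooth projective toric variety. Up to shifts, all its wall-crossing full exceptional collections, from all toric GIT presentations, lie in one braid group orbit. For the blow-up of $X$ along an orbit closure $Z$, Orlov's decomposition combines the orbits of $X$ and $Z$ into the orbit of the blow-up.*

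**Method.** As in [KS], we reduce to comparing the two routes around a codimension-two cone. We then interpolate between the routes, using filtrations defined by a moving convex polygonal path. The key new result is Proposition 7. Generating categories by line bundles in polygons follows Borisov–Hua, Špenko–Van den Bergh and Halpern-Leistner–Sam. Section 6.2 is modelled on Orlov's argument for graded Gorenstein algebras.

## 2. Preliminaries

"Generated" always means generated as a thick subcategory. In $\langle A,B\rangle$ we have $\operatorname{Hom}^*(B,A)=0$. The line bundle $\mathcal O(m)$ corresponds to the graded module $S(m)$.

### 2.1. Local GIT

For $v\in V$, let $K(v)$ be the cone spanned by the $q_i$ with $x_i(v)\ne0$. Put $V_\theta=\{v:\theta\in K(v)\}$ and $X_\theta=[V_\theta/T]$.

Call $\theta\in H$ *generic in* a rational subspace $H$ if every subspace that is spanned by weights and contains $\theta$ also contains $H$. Phases are the case $H=M_{\mathbb R}$. A *wall* is the case of a hyperplane.

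Fix $\theta$ generic in $H$, and use bars for images modulo $H$. If $\theta\in K(v)$, the span of the smallest face containing $\theta$ contains $H$. So the tangent cone of $K(v)$ at $\theta$ is $K(v)+H$. Hence, for small $\xi$,
$$V_{\theta+\xi}=\{v\in V_\theta:\bar\xi\in\bar K(v)\}. \tag{2}$$
In particular we may take $\theta$ rational. Then $V_\theta$ is covered by nonvanishing loci of monomials with degrees in $H$, and the Čech complex gives:

**(V)** A graded module that vanishes in all degrees in $H$ has no cohomology on $X_\theta$.

Let $\lambda$ be a real linear form vanishing on $H$. Let $S^\lambda_\ge,S^\lambda_\le,S^\lambda_=$ be the quotients of $S$ that retain the variables with $\lambda(q_i)\ge0$, $\le0$, $=0$ respectively. Put $E^\lambda_m=S^\lambda_\ge(m)$.

The derived category of the fixed locus $X_\theta\cap[\operatorname{Spec}S^\lambda_=/T]$ is a direct sum of weight parts, with $\mathcal O(m)$ of weight $\lambda(m)$. Let $\operatorname{gr}_c$ be derived restriction followed by projection to weight $c$. Suppose $F$ is generated by line bundles of weight $\ge c$, and $\lambda(m)=c$. By (V), the map $S^\lambda_\ge\to S^\lambda_=$ induces
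$$\operatorname{Hom}^*(F,E^\lambda_m)\cong\operatorname{Hom}^*(\operatorname{gr}_cF,\mathcal O(m)). \tag{3}$$

We also use the standard window equivalence.

**(W)** Let $\lambda$ be integral, and let $I$ be an interval of $\eta=\sum_{\lambda(q_i)>0}\lambda(q_i)$ integers. The subcategory generated by the $\mathcal O(m)$ with $\lambda(m)\in I$ restricts equivalently onto $D\big(X_\theta\setminus[\operatorname{Spec}S^\lambda_\le/T]\big)$.

Indeed, the local cohomology of $S$ along the removed locus has degrees $\lambda\le-\eta$, so (V) gives full faithfulness. The Koszul complex gives generation.

### 2.2. Mutation classes

A *decomposition* is a finite semiorthogonal decomposition into nonzero, strongly generated, labelled components. A *class* is an equivalence class of decompositions under the moves
$$\langle\dots,A,B,\dots\rangle\leftrightarrow\langle\dots,B,A',\dots\rangle,$$
where $A'$ has the label of $A$. The zero category has the empty decomposition.

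All the mutations we need exist, by three standard facts.

* $D(X_\theta)$ is Ext-finite over $S^T$, since its good quotient is projective over $\operatorname{Spec}S^T$.
* A smooth separated Deligne–Mumford stack over ℂ with quasi-projective coarse space has a strongly generated derived category [BF, §2]. This applies to phases.
* On an idempotent-complete, strongly generated category that is Ext-finite over a noetherian ring, every linear cohomological functor of finite type is representable [R, §4].

Applying the last fact also to opposite categories, any thick subcategory of $D(X_\theta)$ that has a decomposition is admissible.

Consider a finite filtration by right admissible subcategories, with a class on each subquotient. It determines a class on the whole category: lift the subquotients to right orthogonals and concatenate.

**Lemma 3.** *Let $\langle A_1,\dots,A_k\rangle$ be a decomposition, and let $\varnothing=P_0\subset\dots\subset P_l=\{1,\dots,k\}$. Filter by the subcategories generated by $\{A_i:i\in P_j\}$. The $A_i$ with $i\in P_j\setminus P_{j-1}$ embed in and decompose the $j$th subquotient, and the class of this filtration is the original class. In particular, two semiorthogonal orderings of the same components have the same class.*

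*Proof.* Mutate the components outside $P_{l-1}$ to the left through those in $P_{l-1}$. This changes neither the latter components nor the images of the former in the quotient. Now induct on $l$. For the last assertion, use a maximal chain of subsets. ∎

### 2.3. Duality

A phase $X$ is proper over $\operatorname{Spec}S^T$, and $\omega_X=\mathcal O(-\delta)$. Grothendieck duality [N] identifies $R\Gamma(X,K^\vee(-\delta))$, up to shift, with the Grothendieck dual of $R\Gamma(X,K)$ over $S^T$. Thus
$$R\Gamma(X,K)=0\iff R\Gamma(X,K^\vee(-\delta))=0. \tag{4}$$

**Lemma 4.** *On a phase, $\langle A_1,\dots,A_k\rangle$ and $\langle A_2,\dots,A_k,A_1(\delta)\rangle$ have the same class.*

*Proof.* By (4), $A_1(\delta)$ is the left orthogonal of $\langle A_2,\dots,A_k\rangle$. So it is the mutation of $A_1$ through these components. ∎

## 3. One wall

Let $\theta$ be generic in $H=\ker\lambda$, with $\lambda$ primitive. Put
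$$\eta_\pm=\sum_{\pm\lambda(q_i)>0}|\lambda(q_i)|,$$
and orient $\lambda$ so that $\kappa=\eta_+-\eta_-=\lambda(\delta)\ge0$. Let $X_\pm$ be the adjacent phases and $Z$ the Higgs phase at $\theta$. If $Z$ is empty, then $X_+=X_\theta=X_-$.

For an interval $I$, let $\mathcal V(I)\subset D(X_\theta)$ be generated by the $\mathcal O(m)$ with $\lambda(m)\in I$. By (W), $\mathcal V(I)\simeq D(X_\pm)$ when $|I|=\eta_\pm$. We regard $\operatorname{gr}_j$ as a functor to $D(Z)$, defined up to twist.

Let $\mathcal E_j$ be generated by the $E^\lambda_m$ with $\lambda(m)=j$. It vanishes on $X_-$. The Koszul resolution of $E^\lambda_m$ has weights in $[j,j+\eta_-]$, with one term at each end. By (3), $\operatorname{gr}_j:\mathcal E_j\to D(Z)$ is an equivalence, inverse to $P\mapsto P\otimes_{S^\lambda_=}S^\lambda_\ge$. On $\mathcal E_j$, the functor $\operatorname{gr}_{j+\eta_-}$ differs from it by a twist and a shift. From (3) and Koszul self-duality we get, for $j'-j\ge\eta_-$,
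$$\mathcal V[j,j']=\langle\mathcal E_j,\mathcal V[j+1,j']\rangle=\langle\mathcal V[j,j'-1],\mathcal E_{j'-\eta_-}\rangle. \tag{5}$$
Iterating this gives (1).

Fix twist-invariant classes on $D(X_-)$ and $D(Z)$. Given $|I|\ge\eta_-$, choose a chain of intervals $I_0\subset\dots\subset I$ with $|I_0|=\eta_-$, adding one point at a time. Restriction identifies $\mathcal V(I_0)$ with $D(X_-)$. The functors $\operatorname{gr}_j$ identify the other subquotients with $D(Z)$. This defines a class on $\mathcal V(I)$.

**Lemma 5.** *(i) This class is independent of the chain.*

*(ii) If $\kappa>0$, the induced class on $D(X_+)$ is independent of the interval $I$ of length $\eta_+$, and is twist-invariant.*

*Proof.* Let $I=[j,j']$ and $I_0=[p,p+\eta_--1]$. By (5) and Lemma 3, the class is that of
$$\langle\mathcal E_j,\dots,\mathcal E_{p-1},\mathcal V(I_0),\mathcal E_p,\dots,\mathcal E_{j'-\eta_-}\rangle.$$
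Increasing $p$ mutates $\mathcal V(I_0)$ through $\mathcal E_p$, which does not affect restriction to $X_-$. This proves (i).

For (ii), the windows $[j,j']$ and $[j+1,j'+1]$ give
$$\langle\mathcal E_j,\mathcal V[j+1,j']\rangle\quad\text{and}\quad\langle\mathcal V[j+1,j'],\mathcal E_j(\delta)\rangle.$$
Apply Lemma 4 to each component of $\mathcal E_j$. Twisting merely translates the window. ∎

Theorem 1(b) means precisely that, for every $I$ of length $\eta_+$, the class so built from $\mathfrak S(X_-)$ and $\mathfrak S(Z)$ restricts to $\mathfrak S(X_+)$.

## 4. Reduction to codimension two

We prove Theorem 1 by induction on the rank of $M$. Rank zero is trivial. We may assume that the weights span, since otherwise all phases are empty.

Let $\theta$ be generic in a subspace $H$ of codimension two with $\delta\notin H$. Choose coordinates $(a,b)$ on $M/(M\cap H)\cong\mathbb Z^2$ such that $\bar\delta=(0,d)$ with $d>0$. Write
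$$\bar q_i=(a_i,b_i),\qquad s_i=b_i/a_i\ \ (a_i\ne0),\qquad\lambda_\sigma=b-\sigma a,\qquad N=\sum_{a_i>0}a_i=\sum_{a_i<0}|a_i|.$$

Let $X(u,v)$ denote $X_{\theta+\xi}$, for small $\xi$ with $\bar\xi$ in the direction $(u,v)$. Fix $L>\max|s_i|$, and put
$$X^\pm_{\rm top}=X(\pm1,L),\qquad X^\pm_{\rm bot}=X(\pm1,-L).$$
These pairs are separated by the walls $X(0,1)$ and $X(0,-1)$, which have $\eta_+=\eta_-=N$ and possibly empty $Z$. We identify the derived categories within each pair using the window $1\le a\le N$.

Every wall met by $X(\pm1,l)$, as $l$ increases from $-L$ to $L$, has $\kappa>0$. So Lemma 5(ii), with the lower-rank classes $\mathfrak S(Z)$, turns a twist-invariant class $\mathfrak b^\pm$ on $X^\pm_{\rm bot}$ into a class $\mathfrak t^\pm$ on $X^\pm_{\rm top}$.

**Proposition 6.** *If $\mathfrak b^+=\mathfrak b^-$, then $\mathfrak t^+=\mathfrak t^-$.*

Sections 5–7 prove this.

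*Proof of Theorem 1 from Proposition 6.* Use the arrangement of all hyperplanes spanned by weights. For a chamber $C$, let $\ell(C)$ count the hyperplanes strictly separating $C$ from $-\delta$. We induct on $\ell$, defining the classes and proving (b) and (c) for the chambers treated so far. If $\ell(C)=0$, the phase is minimal and the assertions are immediate.

Let $\ell(C)>0$. Call a facet with inward normal $\lambda$ *descending* if $\lambda(\delta)>0$, and *neutral* if $\lambda(\delta)=0$. Crossing a descending facet lowers $\ell$, and crossing a neutral one preserves it. Descending facets exist, and each defines a twist-invariant class by Lemma 5.

Facets of $C$ correspond to vertices of a polytopal cross-section of the dual cone. Every vertex has a $\delta$-increasing edge path to the face where $\delta$ is maximal. Hence the descending facets are connected through codimension-two faces, and each neutral facet shares such a face with a descending facet.

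If two descending facets share a codimension-two face, apply Proposition 6 at an interior point of that face. Both top phases are the phase of $C$, and they are identified by the identity. By induction, the bottom classes agree and $\mathfrak t^\pm$ are the classes defined by the two facets. So all descending facets define the same class.

Do this for all chambers with the given value of $\ell$. Then apply Proposition 6 at a face shared by a neutral and a descending facet. This proves (b) for the neutral facet and one window. Twisting gives all other windows.

Walls with empty $Z$ induce the identity, so the class depends only on the phase. Uniqueness follows from the same induction. ∎

## 5. Filtrations defined by convex paths

Let $Y_\pm\subset X_\theta$ be the locus where some $x_i$ with $\pm a_i>0$ is nonzero. The *strip* is $\{1\le a\le N\}\subset\mathbb Z^2$. Let $\mathcal W\subset D(X_\theta)$ be generated by the $\mathcal O(m)$ with $\bar m$ in the strip. By (W), $\mathcal W\simeq D(Y_\pm)$.

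Let $\mathcal A$ and $\mathcal R$ be the kernels of restriction from $\mathcal W$ to $X(0,-1)$ and $X(0,1)$ respectively. Restriction to an open substack is a Verdier quotient. Together with (W) on these two walls, this gives
$$\mathcal W/\mathcal A\simeq D(X^\pm_{\rm bot}),\qquad\mathcal W/\mathcal R\simeq D(X^\pm_{\rm top}),$$
compatibly with the identifications in Section 4.

### 5.1. The paths

Define
$$N_\pm(\sigma)=\sum_{\pm a_i>0,\ s_i\le\sigma}|a_i|.$$
For a sign $\epsilon$ and $s\in\mathbb R$, put
$$G(\sigma)=\begin{cases}\min(N_+(\sigma),N_-(\sigma)),&\sigma<s,\\N_\epsilon(\sigma),&\sigma\ge s.\end{cases}$$
Write $G(\sigma-)$ for the left limit. This nondecreasing function has three properties.

* **(G1)** $\min(N_+,N_-)\le G\le\max(N_+,N_-)$.
* **(G2)** At each point, the jump of $G$ is at least the smaller of the jumps of $N_\pm$.
* **(G3)** For each $\sigma$ there is a sign $e$ with $G\le N_e$ on $(-\infty,\sigma)$ and $G(\sigma-)=N_e(\sigma-)$.

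For (G3), take $e=\epsilon$ if $\sigma>s$. Otherwise take a sign attaining the minimum at $\sigma-$.

For $1\le j\le N$, let $\sigma_j=\min\{\sigma:G(\sigma)\ge j\}$. Define $\beta_j^\pm$ in the same way from $N_\pm$. Then
$$\sigma_j=\max\big(\beta^\epsilon_j,\min(\beta^{-\epsilon}_j,s)\big). \tag{6}$$
Let $\Gamma$ be the convex function with $\Gamma(\frac12)=0$ and slope $\sigma_j$ on $[j-\frac12,j+\frac12]$. It depends continuously on $s$. For $s\ll0$ its slopes are the $\beta_j^\epsilon$. For $s\gg0$ it is independent of $\epsilon$.

We use the following terms.

* The *height* of a point of the strip is $h(a,b)=b-\Gamma(a)$. The set of heights is discrete.
* An *edge* is a maximal set of columns $j$ with a common slope $\sigma$. It is given by $G(\sigma-)<j\le G(\sigma)$.
* A *row* is the nonempty set of all lattice points of one height in the columns of one edge.

If $\rho$ is a row of slope $\sigma$ and height $t$, convexity gives
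$$\lambda_\sigma\text{ is constant on }\rho\text{ and strictly larger on }\{h\ge t\}\setminus\rho. \tag{7}$$
Let $\operatorname{gr}_\rho$ be the weight functor for this value of $\lambda_\sigma$. Let $\mathcal V(\rho)$ be generated, on the fixed locus of $\lambda_\sigma$, by the $\mathcal O(m)$ with $\bar m\in\rho$. Let $\mathcal U_{\ge t}$ and $\mathcal U_{>t}$ be the subcategories of $\mathcal W$ generated by the line bundles of the indicated heights.

### 5.2. The structure theorem

**Proposition 7.** *(i) $\mathcal U_{>t}$ is admissible in $\mathcal W$, with $\mathcal U_{>t}^\perp\subset\mathcal A$ and ${}^\perp\mathcal U_{>t}\subset\mathcal R$. The same holds for $\mathcal U_{\ge t}$.*

*(ii) For each row $\rho$ of height $t$, let $\mathcal P_\rho\subset\mathcal U_{\ge t}/\mathcal U_{>t}$ be generated by its line bundles. In a suitable order, the $\mathcal P_\rho$ form a semiorthogonal decomposition. Each $\operatorname{gr}_\rho:\mathcal P_\rho\to\mathcal V(\rho)$ is an equivalence.*

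*Proof.* In Steps 1–3, give $x_i$ degree $(q_i,1)$ and work in the bounded derived category of finitely generated $(M\oplus\mathbb Z)$-graded $S$-modules. Represent objects by minimal free complexes. Call $\bar m\in\mathbb Z^2$ a *node* of $F$ if $S(m)$ occurs in its minimal complex.

**Step 1: projection to the strip.** Suppose $\lambda\ge c$ on the nodes of $F$. The terms with $\lambda>c$ form a subcomplex of $F\otimes S^\lambda_\ge$. The quotient $E$ is built from objects $E^\lambda_m$, with $\bar m$ a node on the line $\lambda=c$. Call $F\to E$ the *truncation map*.

By the Koszul resolution, the nodes of $E^\lambda_m$ are
$$\bar m-\sum_{i\in J}\bar q_i,\qquad J\subset\{i:\lambda(q_i)<0\}.$$
So the fibre of the truncation map has $\lambda>c$ on all its nodes.

Pass repeatedly to such fibres, using $\lambda=a$ while there are nodes with $a\le0$, and $\lambda=-a$ while there are nodes with $a>N$. The Koszul complexes involved have width $N$, so neither operation creates nodes beyond the opposite side of the strip. We obtain $\widetilde F\to F$, with all nodes of $\widetilde F$ in the strip. Its cone is built from:

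* objects $E^a_m$ with $a(m)\le0$, needed only if $F$ has nodes left of the strip;
* objects $E^{-a}_m$ with $a(m)>N$, needed only if $F$ has nodes right of the strip.

The first are right orthogonal to $S(m')$ when $a(m')\ge1$, and the second when $a(m')\le N$. Thus $F\mapsto\widetilde F$ is right adjoint to the inclusion of the objects with nodes in the strip. Moreover,
$$\operatorname{Hom}^*(F',\widetilde F)=\operatorname{Hom}^*(F',F) \tag{8}$$
unless $F$ and $F'$ both have nodes beyond the same side of the strip.

**Step 2: triangularity.** For $\bar m$ on the edge of slope $\sigma$, put
$$E_m=E^{\lambda_\sigma}_m,\qquad J_m=(S^{\lambda_\sigma}_\le)^\vee(m),$$
using the derived dual. Their nodes lie in the following ranges of columns:
$$\begin{aligned}E_m&:\ [\,a(m)-N_+(\sigma-),\ a(m)+N-N_-(\sigma)\,],\\J_m&:\ [\,a(m)-N_-(\sigma-),\ a(m)+N-N_+(\sigma)\,].\end{aligned}\tag{9}$$
If $\bar m'$ lies on the edge of slope $\sigma'$, then
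$$R\operatorname{Hom}(J_m,E_{m'})=\big(S^{\lambda_\sigma}_\le\otimes^L_SS^{\lambda_{\sigma'}}_\ge\big)_{m'-m}. \tag{10}$$
This tensor product is polynomial on the variables retained in both factors, and exterior on those killed in both.

If $\sigma=\sigma'$, it equals $S_=^{\lambda_\sigma}$, and (8) applies by (G1) and (9). So $\operatorname{Hom}^*(J_m,\widetilde E_{m'})=0$ for different rows on the same edge.

Now let $\sigma<\sigma'$, and let $e$ be the sign given by (G3) at $\sigma'$. Then
$$a(m)\le N_e(\sigma),\qquad a(m')>N_e(\sigma'-).$$

*If $e=+$:* The polynomial generators in (10) have $a_i\le0$. The exterior generators have $a_i>0$ and $\sigma<s_i<\sigma'$. So every degree that occurs satisfies
$$a\le N_+(\sigma'-)-N_+(\sigma)<a(m'-m),$$
and (10) vanishes. By (9), $J_m$ has no nodes to the right of the strip and $E_{m'}$ has none to the left. Hence $\operatorname{Hom}^*(J_m,\widetilde E_{m'})=0$.

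*If $e=-$:* Interchange $m$ and $m'$ in (10). The polynomial generators now have $a_i\ge0$. The exterior generators have $a_i<0$ and $\sigma<s_i<\sigma'$. Every degree that occurs satisfies
$$a\ge N_-(\sigma)-N_-(\sigma'-)>a(m-m').$$
Also, $J_{m'}$ has no nodes to the left and $E_m$ has none to the right. Hence $\operatorname{Hom}^*(J_{m'},\widetilde E_m)=0$.

Build a total order $\prec$ on the edges by inserting them in order of increasing slope. Insert an edge last if its sign $e$ is $+$, and first if it is $-$. We have proved
$$\operatorname{Hom}^*(J_m,\widetilde E_{m'})=0\quad\text{if the rows differ and }\operatorname{edge}(m)\preceq\operatorname{edge}(m'). \tag{11}$$

**Step 3: removing low nodes.** Let $F\ne0$ have its nodes in the strip. Call a row $\rho$ *active* if $\operatorname{Hom}^*(J_m,F)\ne0$ for some $m$ with $\bar m\in\rho$.

Let $u$ be the least height of a node. By (7), no row of smaller height is active. If $\rho$ has height $u$ and $\bar m\in\rho$, then
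$$R\operatorname{Hom}(J_m,F)=(\operatorname{gr}_\rho F)_{-m}.$$
Here $\operatorname{gr}_\rho F$ is the minimal $S^{\lambda_\sigma}_=$-complex formed by the terms on $\rho$. A nonzero object cannot be right orthogonal to all the terms from which it is built. So $\rho$ is active exactly when it contains a node.

If $u\le t$, choose such a row. Lift its truncation map $F\to E$ to $F\to\widetilde E$, and replace $F$ by the fibre. By Step 1 and (8), the row $\rho$ becomes inactive. By (11), no other row on the same or an earlier edge changes status.

List, in the order $\prec$, the number of active rows of height $\le t$ on each edge. These numbers are finite, and the list decreases lexicographically. So the process stops, and yields a triangle
$$F^\infty\to F\to K. \tag{12}$$
All nodes of $F^\infty$ have height $>t$, and $K$ is built from objects $\widetilde E_m$ of height $\le t$.

If $F=S(m')$ has height exactly $t$, its own row is initially the only active row of height $\le t$. In that case there is a map $K\to\widetilde E_{m'}$, compatible with the canonical map from $S(m')$. Its fibre is built from objects $\widetilde E_m$ of height $\le t$ on strictly later edges.

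**Step 4: conclusion.** Forget the extra grading and restrict to $X_\theta$. By (3), the cone of $\widetilde E_m\to E_m$ remains right orthogonal to $\mathcal W$. By (3) and (7), $\widetilde E_m\in\mathcal U_{>t}^\perp$ whenever $h(\bar m)\le t$. The triangles (12) for the generators of $\mathcal W$ now show that $\mathcal U_{>t}$ is right admissible, with right orthogonal generated by these $\widetilde E_m$.

On $X(0,-1)$ the sheaf $E_m$ vanishes, because $\lambda_\sigma(0,-1)<0$. By (3) on that wall, $\widetilde E_m$ is therefore right orthogonal there to the line bundles from which it is built. So $\widetilde E_m\in\mathcal A$.

Nothing so far used the sign of $d$. Replacing $(a,b)$ by $(-a,-b)$ interchanges $N_+$ with $N_-$ and top with bottom, and it preserves (G1)–(G3). Apply the result in those coordinates and take derived duals. This gives left admissibility and ${}^\perp\mathcal U_{>t}\subset\mathcal R$. Since heights are discrete, (i) also holds for $\mathcal U_{\ge t}$.

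Finally, let $m,m'$ have height $t$, with $\operatorname{edge}(m)\preceq\operatorname{edge}(m')$. The last part of Step 3, with (3) and (7), gives
$$\operatorname{Hom}^*_{\mathcal U_{\ge t}/\mathcal U_{>t}}(\mathcal O(m),\mathcal O(m'))=\operatorname{Hom}^*(\mathcal O(m),K)=\operatorname{Hom}^*(\mathcal O(m),E_{m'}).$$
This is zero for different rows. For the same row $\rho$, (3) identifies it with the Hom space in $\mathcal V(\rho)$. This identification is induced by $\operatorname{gr}_\rho$, since (3) is natural and $\mathcal O(m')\to K$ becomes an isomorphism under $\operatorname{gr}_\rho$. This proves (ii). ∎

## 6. Deforming the decomposition

### 6.1. Classes on finite ranges of heights

Let $\rho$ be a row of rational slope $\sigma$. The pair $(H,\theta)$ is a wall in the Higgs problem of $\ker\lambda_\sigma$. Let $Z_\sigma^\pm$ be its phases on the sides $\pm a>0$, and let $Z_0$ be the Higgs phase of $H$. The widths $\eta_\pm$ of this wall are the jumps of $N_\pm$ at $\sigma$, divided by the denominator of $\sigma$.

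Up to twist, $\mathcal V(\rho)$ is a window category for this wall, and $|\rho|\ge\min(\eta_+,\eta_-)$ by (G2). So Lemma 5(i) and the induction on rank give it a class. By Theorem 1(b) in lower rank, this class does not depend on the choice of side when $\eta_+=\eta_-$, and it restricts to $\mathfrak S(Z_\sigma^\pm)$ when $|\rho|=\eta_\pm$.

For irrational $\sigma$, a row is one point and $\mathcal V(\rho)\simeq D(Z_0)$. We give it the class $\mathfrak S(Z_0)$.

Proposition 7 and Lemma 3 now give a class on each quotient $\mathcal U_{\ge t}/\mathcal U_{\ge t'}$ with $t\le t'$. These classes are compatible with $\tau=\otimes\mathcal O(\delta)$, which raises heights by $d$.

**Lemma 8.** *Fix $\epsilon$ and $s_0$, and suppose $t$ is not a height for $s_0$. For $s$ near $s_0$, the categories $\mathcal U_{\ge t}$ and $\mathcal U_{\ge t+d}$, and the class on their quotient, are independent of $s$.*

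*Proof.* By continuity the two categories are constant, and the filtration between them for $s$ refines that for $s_0$. So it suffices to treat one subquotient $\langle\mathcal P_\rho\rangle$ for $s_0$.

Take $s\ne s_0$ so close that it is not a fraction with denominator $\le N$. By (6), the only slopes that change are some of those equal to $s_0$, which become $s$. Rows of other slopes are unchanged.

A row $\rho$ of slope $s_0$ splits into a possibly empty subrow of slope $s_0$ and single-point rows of slope $s$. By (G2) for $s$, the subrow has at least $\min(\eta_+,\eta_-)$ points. The new height is constant on the subrow and decreases strictly away from it. If the subrow is empty, the new height is strictly monotone on $\rho$. In both cases its superlevel sets form part of a chain allowed in Lemma 5(i).

We can therefore represent the class of each $\mathcal P_\rho$ by blocks indexed by its new rows $\rho'$, so that for every $u$ the blocks of new height $\ge u$ generate the same subcategory as the corresponding line bundles. Concatenate over $\rho$, and apply Lemma 3 to the filtration by new height.

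In a new subquotient, the block of $\rho'$ has image $\mathcal P_{\rho'}$. It carries the prescribed class. Indeed, $\operatorname{gr}_{\rho'}$ is either $\operatorname{gr}_\rho$ itself, or $\operatorname{gr}_\rho$ followed by the weight functor to $D(Z_0)$ used in Lemma 5. The order of the blocks is immaterial by Lemma 3. ∎

### 6.2. Passing to the top phase

We need an extension of (4).

**Lemma 9.** *If $P\in\mathcal A$, $Q\in\mathcal R$ and $\operatorname{Hom}^*(Q,P)=0$, then $\operatorname{Hom}^*(\tau P,Q)=0$.*

*Proof.* Work on $Y_+$. The complex $K=Q^\vee\otimes P$ is supported on
$$\Xi=Y_+\setminus(X^+_{\rm top}\cup X^+_{\rm bot}).$$
Choose $\chi\in M$ with $\bar\chi=(0,1)$. Choose a general $\theta_1$ near $\theta$ and a small $u_1>0$ such that $\theta_1$ gives $X^+_{\rm top}$ and $\theta_1-u_1\chi$ gives $X^+_{\rm bot}$. By (2), $Y_+=\bigcup_{0\le u\le u_1}X_{\theta_1-u\chi}$.

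Add a variable $z$ of weight $k\chi$, with $k>0$, and let $X'$ be the phase of the enlarged problem at $\theta_1$. It contains the open substack $O=\{v\in Y_+,\ z\ne0\}$. By convexity of $K(v)$, the locus $\{v\in\Xi,\ z\ne0\}$ is the complement in $X'$ of the open sets $\{v\in V_{\theta_1-u\chi}\}$ with $u=0$ or $u\ge u_1$. So it is closed. The pullback of $K$ to $O$ thus extends by zero to $K'\in D(X')$, and
$$H^*(X',K')=\bigoplus_{j\in\mathbb Z}H^*(Y_+,K(jk\chi)).$$

For $k=1$, this is a finite graded module over the invariant ring $\bigoplus_{j\ge0}S_{-j\chi}z^j$. The positive part of that ring vanishes on the support, so it acts nilpotently. Hence only finitely many summands are nonzero.

For $k\gg0$ we therefore have $H^*(X',K')=H^*(Y_+,K)=0$. Now (4) on $X'$ shows that $\bigoplus_jH^*(Y_+,K^\vee(-\delta+jk\chi))=0$. The summand $j=0$ is $\operatorname{Hom}^*(\tau P,Q)$. ∎

For $\mathcal U=\mathcal U_{\ge t}$, put $\mathcal B=\mathcal U\cap(\tau\mathcal U)^\perp$. Call $\mathcal U$ *framed* if there is a subcategory $\mathcal M$, necessarily unique, with
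$$\tau\mathcal U=\langle\mathcal M,\mathcal A\cap\tau\mathcal U\rangle,\qquad\mathcal U=\langle\mathcal R\cap\mathcal U,\mathcal B,\mathcal M\rangle. \tag{13}$$
By Proposition 7(i), whether or not $\mathcal U$ is framed,
$$\tau\mathcal U/(\mathcal A\cap\tau\mathcal U)\simeq\mathcal W/\mathcal A,\qquad\mathcal U/(\mathcal R\cap\mathcal U)\simeq\mathcal W/\mathcal R. \tag{14}$$
So in the framed case $\mathcal M\simeq\mathcal W/\mathcal A$ and $\langle\mathcal B,\mathcal M\rangle\simeq\mathcal W/\mathcal R$. Give $\mathcal M$ the class $\mathfrak b^+=\mathfrak b^-$, and give $\mathcal B$ the class from §6.1. We obtain a class $\mathfrak t(\epsilon,s,t)$ on $\mathcal W/\mathcal R$.

**Lemma 10.** *For fixed $\epsilon$ and $s$, both framedness and the class $\mathfrak t(\epsilon,s,t)$ are independent of $t$.*

*Proof.* Let $\mathcal U=\mathcal U_{\ge t}$ be framed, and let $\mathcal U'=\mathcal U_{\ge t'}$ with $t\le t'\le t+d$. Write $\mathcal B=\langle\mathcal P,\mathcal Q\rangle$, where
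$$\mathcal P=\mathcal U\cap\mathcal U'^\perp\subset\mathcal A,\qquad\mathcal Q=\mathcal U'\cap(\tau\mathcal U)^\perp.$$
Mutating $\mathcal M$ through $\tau\mathcal P$ gives
$$\tau\mathcal U=\langle\mathcal M,\tau\mathcal P,\mathcal A\cap\tau\mathcal U'\rangle=\langle\tau\mathcal P,\mathcal M',\mathcal A\cap\tau\mathcal U'\rangle.$$
So $\mathcal M'$ satisfies the first condition of (13) for $\mathcal U'$.

Put $\mathcal H'=\langle\mathcal Q,\mathcal M,\tau\mathcal P\rangle\subset\mathcal U'$. It is left orthogonal to $\mathcal R\cap\mathcal U'$. For $\mathcal Q$ and $\mathcal M$ this follows from (13), and for $\tau\mathcal P$ from Lemma 9. By (14), Homs from $\mathcal H'$ to $\mathcal U'$ are therefore unchanged in $\mathcal W/\mathcal R$.

By Lemma 4, $\mathcal H'$ maps onto $\mathcal W/\mathcal R$. Every object of $\mathcal U'$ thus receives a map from an object of $\mathcal H'$ with cone in $\mathcal R$. This is the second condition of (13).

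In $\mathcal W/\mathcal R$, Lemma 4 and the mutation above give
$$\langle\mathcal P,\mathcal Q,\mathcal M\rangle\sim\langle\mathcal Q,\mathcal M,\tau\mathcal P\rangle\sim\langle\mathcal Q,\tau\mathcal P,\mathcal M'\rangle.$$
The last mutation does not affect images in $\mathcal W/\mathcal A$, so $\mathcal M'$ has the prescribed class. Thus the classes for $t$ and $t'$ agree. Framedness is preserved by $\tau^{-1}$, so iteration covers all $t$. ∎

## 7. The ends of the deformation

We use the following case of [HL, Lemma 2.9 and Theorem 2.10].

> Let $Y\subset[V/T]$ be open, and let $\mu_1,\dots,\mu_k$ be integral forms with fixed loci $F_i\subset Y$. Let $\Sigma_i\subset[\operatorname{Spec}S^{\mu_i}_\ge/T]$ be the preimage of $F_i$ under linear projection. Assume that the $\Sigma_i$ are disjoint and lie in $Y$, and that each $\Sigma_1\cup\dots\cup\Sigma_i$ is closed in $Y$. Put $\eta_i=\sum_{\mu_i(q_j)<0}|\mu_i(q_j)|$.
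>
> For $w\in\mathbb Z^k$, let $D_\ge$ and $D_<$ consist of the objects whose weights along each $F_i$ are $\ge w_i$ and $<w_i+\eta_i$ respectively. Let $\mathcal K$ consist of the objects supported on $\bigcup\Sigma_i$. Then
> $$D(Y)=\langle\mathcal K\cap D_<,\ D_<\cap D_\ge,\ \mathcal K\cap D_\ge\rangle,$$
> and the middle term restricts equivalently onto $D(Y\setminus\bigcup\Sigma_i)$.

It follows formally that the first two terms generate $D_<$ and the last two generate $D_\ge$. Also, restriction preserves Homs from $D_\ge$ to the middle term. For a single wall, the middle term contains the corresponding $\mathcal V(I)$, so by (W) it equals it.

**Lemma 11.** *For $s\ll0$, the category $\mathcal U_{\ge t}$ is framed and $\mathfrak t(\epsilon,s,t)=\mathfrak t^\epsilon$.*

*Proof.* We treat $\epsilon=+$ and identify $\mathcal W=D(Y_+)$. The other case is the same on $Y_-$, with the order of slopes reversed.

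**The strata.** The edge slopes $p_1>\dots>p_k$ are the slopes of the weights with $a>0$. Let $\mu_i$ be the primitive positive multiple of $\lambda_{p_i}$. Write $F_i\subset Y_+$ for its fixed locus, $\eta_i^\pm$ for its widths, and $\kappa_i=\eta^+_i-\eta^-_i>0$.

For $v\in Y_+$, the set $I(v)=\{l:(1,l)\in\bar K(v)\}$ is a nonempty closed interval. Its finite endpoints are among the $p_i$, and it shrinks under specialization. The loci
$$\Sigma_i^+=\{\min I(v)=p_i\},\qquad\Sigma_i^-=\{\max I(v)=p_i\}$$
are the strata attached to $\mu_i$ and $-\mu_i$. The successive phases from $X_0=X^+_{\rm top}$ to $X_k=X^+_{\rm bot}$ are
$$X_j=Y_+\setminus\Big(\bigcup_{i\le j}\Sigma_i^+\cup\bigcup_{i>j}\Sigma_i^-\Big).$$
The quoted theorem applies to each of them, in the order $\Sigma_1^+,\dots,\Sigma_j^+,\Sigma_k^-,\dots,\Sigma_{j+1}^-$.

**Heights as weight conditions.** Let $\mathcal U(w)$ consist of the objects with $\mu_i$-weights $\ge w_i$ along each $F_i$. The rows on edge $i$ correspond to the integer values of $\mu_i$. Each has exactly the length for which (W) gives $\mathcal V(\rho)\simeq D(Z^+_{p_i})$. Let $w_i$ be the least value whose row has height $\ge t$. We claim that $\mathcal U_{\ge t}=\mathcal U(w)$.

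One inclusion follows from (7). Conversely, any $F\in\mathcal U(w)$ lies in some $\mathcal U_{\ge u}$. Suppose $u<t$. For each row $\rho$ of height $u$, the object $\operatorname{gr}_\rho F\in\mathcal V(\rho)$ vanishes on the corresponding $F_i$, so it is zero. Proposition 7(ii) gives $F\in\mathcal U_{>u}$. Repeating proves the claim.

**Framing.** Put $\mathcal U=\mathcal U(w)$. Let $\mathcal H_j$ consist of the objects with weights along $F_i$ in
$$[w_i+\kappa_i,\ w_i+\eta_i^+)\ \text{ for }i\le j,\qquad[w_i,\ w_i+\eta_i^+)\ \text{ for }i>j.$$
The quoted theorem gives $\mathcal H_j\simeq D(X_j)$, and
$$\tau\mathcal U=\mathcal U(w+\kappa)=\langle\mathcal H_k,\mathcal A\cap\tau\mathcal U\rangle,\qquad\mathcal U=\langle\mathcal R\cap\mathcal U,\mathcal H_0\rangle.$$
It also shows that $(\tau\mathcal U)^\perp$ has weights $<w_i+\eta_i^+$. Hence $\mathcal B\subset\mathcal H_0$ and $\mathcal H_0=\langle\mathcal B,\mathcal H_k\rangle$. So $\mathcal U$ is framed, with $\mathcal M=\mathcal H_k$.

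**Changing the order of the weight steps.** For any $w'\in\mathbb Z^k$, consider $\operatorname{gr}_{w'_i}:\mathcal U(w')\to D(Z^+_{p_i})$. Its kernel is $\mathcal U(w'+e_i)$, where $e_i$ is the $i$th basis vector. We construct a fully faithful right adjoint.

Given $P$ of weight $w_i'$ on $F_i$, pull it back to $\Sigma_i^+$ and push it forward to $Y_+\setminus\bigcup_{j<i}\Sigma_j^+$. By the Koszul resolution, the result $E(P)$ has weights $\ge w_i'$, with lowest part $P$. For $F\in\mathcal U(w')$ we have
$$\operatorname{Hom}^*(F,E(P))=\operatorname{Hom}^*(\operatorname{gr}_{w'_i}F,P).$$
To see this, filter $E(P)$ by powers of the ideal of $F_i$ in $\Sigma_i^+$. All graded pieces after the first have weights $<w_i'$. A sufficiently high power receives no Homs from $F$, because $F$ is built from finitely many line bundles.

Lift $E(P)$ to $Y_+$ through the window for $\Sigma_1^+,\dots,\Sigma_{i-1}^+$ with lower bounds $w'_1,\dots,w'_{i-1}$. This preserves these Homs and gives the adjoint. Its image $\mathcal B_i(w')$ satisfies
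$$\mathcal U(w')=\langle\mathcal B_i(w'),\mathcal U(w'+e_i)\rangle.$$

For $j>i$, the category $\mathcal B_i(w')$ vanishes on $F_j$ and does not depend on $w'_j$. Therefore
$$\langle\mathcal B_i(w'),\mathcal B_j(w'+e_i)\rangle=\langle\mathcal B_j(w'),\mathcal B_i(w'+e_j)\rangle$$
is a mutation that respects the identifications with $D(Z^+_{p_i})$ and $D(Z^+_{p_j})$. So all monotone lattice paths from $w$ to $w+\kappa$ define the same class on $\mathcal B$.

**Comparison.** The height filtration, refined one row at a time using Proposition 7(ii), is one such path. Another path first increases $w_1$ by $\kappa_1$, then $w_2$ by $\kappa_2$, and so on. Intersected with $\mathcal H_0$, this second filtration passes through
$$\mathcal H_0\supset\mathcal H_1\supset\dots\supset\mathcal H_k.$$
Restriction to the wall $X(1,p_j)$ maps $\mathcal H_{j-1}$ and $\mathcal H_j$ into its windows of lengths $\eta_j^+$ and $\eta_j^-$. These maps are equivalences, since their further restrictions to $X_{j-1}$ and $X_j$ are. They also commute with the weight functors along $F_j$. So the filtration between $\mathcal H_{j-1}$ and $\mathcal H_j$ is exactly that of Section 3, and the resulting class is $\mathfrak t^+$. ∎

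*Proof of Proposition 6.* By Lemmas 8 and 10, framedness and the class $\mathfrak t(\epsilon,s,t)$ are independent of $t$ and locally constant in $s\in\mathbb R$. By Lemma 11, the class is therefore always defined and equals $\mathfrak t^\epsilon$. For $s\gg0$ the two signs give the same path, hence the same class. So $\mathfrak t^+=\mathfrak t^-$. ∎

This completes the proof of Theorem 1.

## 8. Proof of Corollary 2

For any presentation of $X$ we have $S^T=\mathbb C$. So the only label is $H=0$, and every component is $D(\mathrm{pt})$. Theorem 1 gives one braid group orbit for each presentation.

To compare presentations, suppose that $x_1$ vanishes nowhere on $X=X_\theta$, with $\theta$ general. Then $q_1$ lies outside the cone of the other weights. It is also primitive, because the weights of the nonzero coordinates at a torus-fixed point of $X$ form a basis of $M$.

Setting $x_1=1$ gives a smaller problem with lattice $M/\mathbb Zq_1$. For any $\theta'$ and $u\gg0$, the stack $X_{\theta'+uq_1}$ is the quotient of the smaller problem at the image of $\theta'$. The proper variety $X$ is open in the phase $X_{\theta+uq_1}$, so it equals that phase. Likewise, every wall of the smaller problem lifts to a wall of the larger one with the same stacks and windows. The same holds recursively in the Higgs problems.

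Since $D(\mathrm{pt})$ has no proper refinement, Theorem 1(b) shows that the two presentations give the same orbit. Eliminating all nowhere vanishing variables leaves the Cox presentation. So the orbit is independent of the presentation.

Finally, let $Z=\{x_1=\dots=x_c=0\}$. In $M\oplus\mathbb Z$, take the weights $(q_i,1)$ for $i\le c$, the weights $(q_i,0)$ for $i>c$, and one new weight $(0,-1)$. The wall at $(\theta,0)$ has $X_+=\operatorname{Bl}_ZX$, $X_-=X$, and Higgs phase $Z$. For $I=[1-c,0]$ and $I_0=\{0\}$, the decomposition in Lemma 5 is Orlov's. Theorem 1(b) gives the last assertion. ∎

## References

* [BF] M. Ballard, D. Favero, *Hochschild dimensions of tilting objects*, IMRN (2012).
* [BFK] M. Ballard, D. Favero, L. Katzarkov, *Variation of geometric invariant theory quotients and derived categories*, J. reine angew. Math. 746 (2019).
* [ESS] A. Elagin, J. Schneider, E. Shinder, *Atomic decompositions for derived categories of G-surfaces*, arXiv (2025).
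* [HK] R. P. Horja, L. Katzarkov, *Discriminants and toric K-theory*, arXiv (2022).
* [HL] D. Halpern-Leistner, *The derived category of a GIT quotient*, J. Amer. Math. Soc. 28 (2015).
* [HLS] D. Halpern-Leistner, I. Shipman, *Autoequivalences of derived categories via geometric invariant theory*, Adv. Math. 303 (2016).
* [HZ] J. Huang, P. Zhou, *GKZ discriminant and multiplicities*, arXiv (2022).
* [KS] A. Kite, E. Segal, *Discriminants and semi-orthogonal decompositions*, arXiv:2102.08412.
* [N] F. Nironi, *Grothendieck duality for Deligne–Mumford stacks*, arXiv:0811.1955.
* [R] R. Rouquier, *Dimensions of triangulated categories*, J. K-Theory 1 (2008).
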